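\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ph}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{A short proof of Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Greenblatt's Fourier decay and $L^p$ Sobolev smoothing theorems for weighted real analytic hypersurface measures in $\R^3$, including the logarithmic factors and the sharpness statements. Using only Puiseux's theorem, linear algebra and compactness, we write the measure as an average of measures on arcs with nonvanishing torsion. The classical Van der Corput estimate for such arcs then handles all frequencies at once. An example shows that the threshold $\frac13$ in the theorems cannot be raised.
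\end{abstract}

\section{Background and theorem statements}

\subsection{Overview}

Let $f\not\equiv 0$ be real analytic on an open disk $D_0\subset\R^2$, with $f(0)=0$ and $\nabla f(0)=0$. All disks in this paper are centered at the origin. We write $z=(x,y)$ and parametrize the graph of $f$ by $\Phi(z)=(x,y,f(z))$.

Let $q_1,\dots,q_N$ and $h_1,\dots,h_M$ be real analytic on $D_0$, none identically zero, with $h_j(0)=0$. Suppose that the origin is in the closure of $E=\{q_1>0,\dots,q_N>0\}$, and that $\gamma_1,\dots,\gamma_M$ are real numbers for which the weight
\[ w=\chi_E\prod_{j=1}^M|h_j|^{\gamma_j} \tag{1.1}\]
is integrable near the origin. Given a $C^1$ function $\alpha$ supported in a small disk $D$, define a measure $\mu$ on $\R^3$ by
\[ \int F\,d\mu=\int_D F(\Phi(z))\,\alpha(z)w(z)\,dz. \tag{1.2}\]
Its Fourier transform is $\hat\mu(\lambda)=\int_D e^{-i\lambda\cdot\Phi}\alpha w\,dz$. Greenblatt [G1] proved decay estimates for $\hat\mu$ and smoothing estimates for the operator $TF=F*\mu$. These are Theorems 1.1 and 1.2 below, and our purpose is to prove them more simply.

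The proof in [G1] starts from a resolution of singularities theorem with derivative bounds, quoted from [G2]. It estimates the integral over each dyadic rectangle in six cases, according to the direction of $\lambda$ and the exponents produced by the resolution, and one case needs a two-dimensional Van der Corput lemma. The proof here has no such cases. The resolution theorem is replaced by two one-paragraph lemmas based on the classical Puiseux factorization, and the only oscillatory integrals estimated are one-dimensional.

For smooth densities, sharp decay estimates go back to Varchenko [V] and Karpushkin [K], and were extended to smooth $f$ of finite type in [IM]. Singular weights were considered in [PrY]. Apart from [G1], the work closest to ours is also Greenblatt's. In [G3] he treats mixed homogeneous surfaces and weights by integrating along the orbits of a dilation group and using a Vandermonde determinant, in the tradition of [SW]. For smooth densities in $\R^{n+1}$, he uses resolution of singularities in [G4] to bound $|\hat\mu(\lambda)|$ by integrals of $\min(1,(|\lambda||g|)^{-1/(n+1)})$, where $g$ is $f$ or a linear function; see also Section 4 of [G5]. Our estimate $(5.1)$ has this form.

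Several other ingredients are borrowed. Coordinates centered on Puiseux roots are used by Phong and Stein [PS]. Simplifying functions at one ultrafilter (or valuation) at a time and then appealing to compactness is an idea going back to Zariski [Z]. Section 3 is modeled on its use by van den Dries and Speissegger [DrSp] to prove preparation theorems like that of [LR]. The final steps, H\"older's inequality and interpolation, follow [G1]. The simplification itself comes from the two choices described next.

\subsection{Motivation for the method}

The phases $\lambda\cdot\Phi$ form the three-dimensional vector space
\[ \Ph=\operatorname{span}\{x,y,f\}. \]
Suppose that in some coordinates $(x,t)$ this space had a basis of three distinct nonconstant monomials $x^{a_j}t^{b_j}$ with rational exponents. On the arc $u\mapsto(e^ux,e^{\sqrt2u}t)$ they are multiples of $e^{\kappa_ju}$, where $\kappa_j=a_j+\sqrt2\,b_j$. The $\kappa_j$ are distinct and nonzero because $\sqrt2$ is irrational. So every such arc lifts to a linear image of the single curve $(e^{\kappa_1u},e^{\kappa_2u},e^{\kappa_3u})$. This curve has nonvanishing torsion, which gives decay of order $\frac13$ in every direction.

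It is not enough to make $x$, $y$ and $f$ approximately monomial, since two of the monomials may coincide and cancel. We therefore first choose a basis of $\Ph$ whose members have different orders of magnitude, and only afterwards make them approximately monomial. Their exponents are then automatically distinct. This choice of basis and the choice of irrational arcs remove the case analysis.

\subsection{Theorem statements}

The theorems are stated in terms of the function
\[ m_D(\tau)=\int_{\{z\in D:\ |f(z)|<\tau\}}w(z)\,dz. \]
As in [G1], the indices $\eta>0$ and $l\in\{0,1\}$ are defined by its asymptotics: for every sufficiently small disk $D$ there is a $c_D>0$ with
\[ m_D(\tau)=(c_D+o(1))\,\tau^\eta|\ln\tau|^l\qquad(\tau\to0). \tag{1.3}\]
This is part of the setting of the theorems. We use only the order of magnitude in $(1.3)$, and Sections 2--4 do not use it at all. Put $\theta=\min(\eta,\frac13)$.

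\begin{definition}
The weight $w$ is compatible with $f$ if it belongs to $L^{p_0}$ near the origin for some $p_0>\frac1{1-\theta}$.
\end{definition}

\begin{theorem}[Greenblatt]
Let $w$ be compatible with $f$ and let $D$ be sufficiently small.
\begin{enumerate}
\item There is a constant $C$ such that for all $\lambda\in\R^3$,
\begin{align*}
|\hat\mu(\lambda)|&\le C(1+|\lambda|)^{-\eta}(\ln(2+|\lambda|))^{l} &&\text{if }\eta<\tfrac13, \tag{1.4a}\\
|\hat\mu(\lambda)|&\le C(1+|\lambda|)^{-1/3}(\ln(2+|\lambda|))^{l+1} &&\text{if }\eta=\tfrac13, \tag{1.4b}\\
|\hat\mu(\lambda)|&\le C(1+|\lambda|)^{-1/3} &&\text{if }\eta>\tfrac13. \tag{1.4c}
\end{align*}
\item If $\alpha\ge0$, $\alpha(0)>0$ and $\eta<\frac13$, then the exponent $\eta$ in $(1.4a)$ cannot be increased, and when $l=1$ the logarithm cannot be removed.
\end{enumerate}
\end{theorem}

\begin{theorem}[Greenblatt]
Let $w$ be compatible with $f$ and let $D$ be sufficiently small.
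\begin{enumerate}
\item $T$ maps $L^p(\R^3)$ boundedly into $L^p_s(\R^3)$ whenever $s<\eta$ and $(\frac1p,s)$ lies in the open triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac13)$.
\item If $\alpha\ge0$ and $\alpha(0)>0$, then $T$ is not bounded from $L^p(\R^3)$ to $L^p_s(\R^3)$ for any $1<p<\infty$ and $s>\eta$.
\end{enumerate}
\end{theorem}

\subsection{An example}

Section 1.4 of [G1] leaves open whether compatibility allows a threshold larger than $\frac13$. The following example, which is not needed for the proofs, shows that it does not.

Given a rational $\eta\in(\frac13,1)$, write $\eta=(b+1)/a$ with integers $a,b\ge3$. Let
\[ f=x^a,\qquad E=\{x>0,\ x^2<y<x^2+x^b\},\qquad w=\chi_E, \]
and let $\alpha\geq0$ with $\alpha(0)>0$. (In $(1.1)$ one can take $h_1=h_2=x$ and $\gamma_1=-\gamma_2=1$.) The weight is bounded, hence compatible, and $m_D(\tau)=\tau^\eta/(b+1)$ for small $\tau$.

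For small $r>0$ let $c_0+c_1x+c_2x^2$ be the second order Taylor polynomial of $x^a$ at $r$, so that $c_2=O(r^{a-2})$. The part of $E$ where $|x-r|<r^{(b+1)/3}$ has area comparable to $r^{(4b+1)/3}$, and on it
\[ |f-c_0-c_1x-c_2y|\le Cr^{a-3}|x-r|^3+Cr^{a-2}|y-x^2|\le C'r^{a+b-2}. \]
By Lemma 5.1 below, a bound $|\hat\mu(\lambda)|\le C|\lambda|^{-s}$ with $0<s<1$ forces
\[ s\le\frac{4b+1}{3(a+b-2)}=\frac{a\eta+\frac13(b-2)}{a+(b-2)}<\eta. \]
Thus $(1.4a)$ can fail for $\eta$ arbitrarily close to $\frac13$. So can the boundedness of $T$ from $L^2$ to $L^2_s$ for all $s<\eta$.

\section{Van der Corput lemmas}

We use Van der Corput's lemma in the following form ([S], p.~334).

\begin{lemma}
Let $j\ge2$, and let $P$ be smooth and real valued on a compact interval $J$, with $|P^{(j)}|\ge A>0$. Then for $\psi\in C^1(J)$,
\[ \Big|\int_Je^{iP}\psi\,du\Big|\le C_jA^{-1/j}\Big(\sup_J|\psi|+\int_J|\psi'|\,du\Big). \]
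\end{lemma}

It gives the usual estimate for curves with torsion, which is stable under perturbation.

\begin{lemma}
Let $\Gamma_0(u)=(e^{\kappa_1u},e^{\kappa_2u},e^{\kappa_3u})$, where the $\kappa_j$ are distinct nonzero real numbers. There are $\epsilon,C>0$ such that if a smooth curve $\Gamma$ is within $\epsilon$ of $\Gamma_0$ in $C^3([0,1];\R^3)$, then
\[ \Big|\int_Je^{-i\xi\cdot\Gamma(u)}\psi(u)\,du\Big|\le C\|\psi\|_{C^1}(1+|\xi|)^{-1/3} \tag{2.1}\]
for all $\xi\in\R^3$, all intervals $J\subset[0,1]$ and all $\psi\in C^1[0,1]$.
\end{lemma}

\begin{proof}
We may assume $|\xi|\ge1$. The determinant of $\Gamma_0',\Gamma_0'',\Gamma_0'''$ is a nonzero multiple of the Vandermonde determinant of the $\kappa_j$. Hence there is an $\epsilon>0$, independent of $\xi$, with $\max_{1\le j\le3}|\xi\cdot\Gamma_0^{(j)}|\ge3\epsilon|\xi|$ on $[0,1]$. Cut $[0,1]$ into finitely many intervals on which each of these three derivatives of $\Gamma_0$ varies by at most $\epsilon$. On each such interval $I$ there is a $j\in\{1,2,3\}$ with $|\xi\cdot\Gamma^{(j)}|\ge\epsilon|\xi|$ throughout. The integral over $I\cap J$ is then at most $C\|\psi\|_{C^1}|\xi|^{-1/j}$. For $j=2,3$ this is Lemma 2.1. For $j=1$ it follows by integration by parts, since $|\xi\cdot\Gamma''|\le C|\xi|$.
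\end{proof}

\section{Monomial charts in two dimensions}

A \emph{Puiseux series} is a convergent power series in $x^{1/n}$, for some positive integer $n$, regarded as a function of small $x>0$. A \emph{unit} is a convergent power series, in any number of variables, with nonzero constant term. Both may have complex coefficients. The Weierstrass preparation theorem and Puiseux's theorem give the following factorization ([BrK], Sections 8.2--8.3).

\begin{theorem}
If $F\not\equiv0$ is real analytic near the origin, then for small $x>0$ and small $|y|$,
\[ F(x,y)=x^mA(x,y)\prod_\nu\,(y-y_\nu(x)). \tag{3.1}\]
Here $m\ge0$ is an integer, $A$ is a unit, and the product, which may be empty, is over finitely many Puiseux series $y_\nu$ without constant term.
\end{theorem}

\begin{definition}
A chart consists of a coordinate $t=y-k(x)$, where $k$ is a real Puiseux series without constant term, and a finite list $\rho=(\rho_1,\rho_2,\dots)$ of functions. We require that $\rho_1=x^{1/n}$ for some $n$, that $\rho_2=t$, and that each further entry has the form $t/x^a$ or $x^a/t$ with $a>0$ rational. For small $\delta>0$ put
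\[ \Omega(\delta)=\{z:\ x>0,\ t\ne0,\ |\rho_j(z)|<\delta\text{ for all }j\}. \]
A function $F$ is monomial in the chart, with exponent $(a,b)\in\mathbb Q\times\mathbb Z$, if for some unit $A$ and some $\delta>0$ we have $F=x^at^bA(\rho)$ on $\Omega(\delta)$.
\end{definition}

We will find a chart for each way of approaching the origin. Let $Q_r=(0,r)\times(-r,r)$. Call an ultrafilter $\U$ on $\R^2$ \emph{admissible} if it contains every $Q_r$ and the complement of every null set. Recall that if a finite union belongs to $\U$, then so does one of its terms. Also, every function defined almost everywhere on some $Q_r$ has a limit in $\mathbb C\cup\{\infty\}$ along $\U$. These limits obey the usual rules, and they agree with the ordinary limit at the origin when that exists. In the rest of this section $\U$ is admissible and arrows denote limits along $\U$.

\begin{lemma}
A finite-dimensional real vector space of real analytic functions on $Q_r$ has a basis $e_1,\dots,e_d$ such that $e_{j+1}/e_j\to0$ for $1\le j<d$.
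\end{lemma}

\begin{proof}
Nonzero elements vanish only on null sets, so quotients are defined almost everywhere. Take any basis. On some set in $\U$, one fixed member $e_1$ of this basis has the largest absolute value. Then $g\mapsto\lim g/e_1$ is a finite, real valued linear functional, equal to $1$ at $e_1$. Apply induction on the dimension to its kernel.
\end{proof}

\begin{lemma}
Given finitely many real analytic functions near the origin, none identically zero, there is a chart in which all of them are monomial and for which $\rho\to0$. In particular $\Omega(\delta)\in\U$ for all small $\delta$.
\end{lemma}

\begin{proof}
Factor the functions as in $(3.1)$, with a common $n$, and let $W$ be the real span of the real and imaginary parts of all the $y_\nu$. Apply Lemma 3.2 to $W\oplus\R y$, and let $t$ be the last basis element that is not in $W$. After scaling, $t=y-k(x)$ with $k\in W$. An element $g\in W\oplus\R y$ with $g/t\to0$ is a combination of later basis elements, so it lies in $W$. Consequently, if $v\in W$ and $v/t\to c\in\R$, then $v-ct\in W$ and hence $c=0$. Taking real and imaginary parts, we conclude that
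\[ v/t\to0\quad\text{or}\quad v/t\to\infty\qquad\text{for every }v\in W+iW. \tag{3.2}\]
Now each factor $y-y_\nu$ equals $t+v$ with $v=k-y_\nu\in W+iW$. If $v=0$, this is already monomial. Otherwise $v=x^aA_\nu(x^{1/n})$ with $a>0$ and $A_\nu$ a unit, and
\[ t+v\;=\;t\Big(1+\frac{x^a}{t}A_\nu(x^{1/n})\Big)\;=\;x^a\Big(A_\nu(x^{1/n})+\frac t{x^a}\Big). \]
By $(3.2)$ one of $x^a/t$ and $t/x^a$ tends to $0$. Adding that one to the list $\rho=(x^{1/n},t,\dots)$ makes $t+v$ monomial. The remaining factor $x^mA(x,k(x)+t)$ in $(3.1)$ is $x^m$ times a unit in $(x^{1/n},t)$, and a product of monomial functions is monomial.
\end{proof}

\section{A key estimate}

Both upper bounds will follow from the next theorem, which does not require compatibility. We write $\|\sigma\|$ for the total variation of a measure $\sigma$.

\begin{theorem}
There is a finite set $G\subset\Ph\setminus\{0\}$ with the following property. Let $B$ be a disk on which $w$ is integrable. If $D$ is sufficiently small, then
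\[ \mu=\int_B\sigma_z\,w(z)\,dz, \tag{4.1}\]
where the $\sigma_z$ are measures on $\R^3$, depending measurably on $z$, such that
\[ \|\sigma_z\|\le C,\qquad|\hat\sigma_z(\lambda)|\le C\big(1+|\lambda|\,g_*(z)\big)^{-1/3}. \tag{4.2}\]
Here $g_*(z)=\min_{g\in G}|g(z)|$, and $C$ is independent of $z$ and $\lambda$.
\end{theorem}

\begin{proof}
It suffices to treat the part of $\mu$ over $x>0$. The other part is treated by reflection, and the two representations are then added.

\medskip
\noindent{\bf Step 1. Arcs in one chart.}
Fix an admissible ultrafilter $\U$. Let $g_1,g_2,g_3$ be the basis of $\Ph$ given by Lemma 3.2, and apply Lemma 3.3 to this basis together with all the $h_j$ and $q_j$. Two monomial functions with the same exponent have a quotient with a finite nonzero limit along $\U$. Since $g_1$, $g_2/g_1$ and $g_3/g_2$ all tend to $0$, the exponents $(a_j,b_j)$ of the $g_j$ are distinct and different from $(0,0)$. Therefore the numbers $\kappa_j=a_j+\sqrt2\,b_j$ are distinct and nonzero. Let $\Gamma_0$ and $\epsilon$ be as in Lemma 2.2.

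For $z=(x,k(x)+t)$ near the origin and $|u|\le1$, put
\[ z_u=\big(e^ux,\ k(e^ux)+e^{\sqrt2u}t\big). \tag{4.3}\]
The map $z\mapsto z_u$ is injective, with Jacobian $e^{(1+\sqrt2)u}$. The velocity $\partial_uz_u$ is bounded, because $xk'(x)$ is bounded. Each entry of $\rho$ satisfies $\rho_j(z_u)=e^{d_ju}\rho_j(z)$ for a constant $d_j$, so there is a $K$ such that $z_u\in\Omega(K\delta)$ whenever $z\in\Omega(\delta)$ and $|u|\le1$. It also follows that for a monomial function $F=x^at^bA(\rho)$, the quotient
\[ \frac{F(z_u)}{F(z)}=e^{(a+\sqrt2\,b)u}\,\frac{A(\rho(z_u))}{A(\rho(z))} \]
tends to $e^{(a+\sqrt2\,b)u}$ in $C^3[0,1]$ as $\delta\to0$, uniformly for $z\in\Omega(\delta)$.

Apply this to the $g_j$, $h_j$ and $q_j$. We can fix $\delta$ so small that the following hold for all $z$ in $\Omega=\Omega(\delta)$.
\begin{enumerate}
\item[(i)] The curve $\Gamma_z(u)=\big(g_j(z_u)/g_j(z)\big)_{j=1}^3$ is within $\epsilon$ of $\Gamma_0$ in $C^3[0,1]$.
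\item[(ii)] The function $\omega_z(u)=\prod_j|h_j(z_u)/h_j(z)|^{\gamma_j}$ satisfies $\|\omega_z\|_{C^1[0,1]}\le C$. Moreover $q_j(z_u)/q_j(z)>0$ for each $j$, and hence $w(z_u)=\omega_z(u)w(z)$, for $0\le u\le1$.
\end{enumerate}
Put $\Omega'=\Omega(\delta/K)$. Then $\Omega'\in\U$, and for each $u\in[0,1]$ the image of $\Omega$ under $z\mapsto z_u$ contains $\Omega'$.

\medskip
\noindent{\bf Step 2. Finitely many charts suffice.}
Carry out Step 1 for every admissible $\U$. We claim that finitely many of the sets $\Omega'$ cover almost all of some $Q_r$. If not, the family consisting of their complements, the sets $Q_r$ and the complements of null sets has the finite intersection property, so it is contained in an ultrafilter. This ultrafilter is admissible. It thus contains both its own set $\Omega'$ and the complement of that set, which is impossible.

Let $\Omega_1',\dots,\Omega_L'$ be such a cover, and mark the objects of the $i$th chart with the subscript $i$. We are free to decrease $r$. The sets
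\[ R_i=\{z\in\Omega_i':\ x<r\}\setminus(\Omega_1'\cup\dots\cup\Omega_{i-1}') \]
are disjoint and cover almost all of $Q_r$. For $z\in\Omega_i$, with $z_u$ formed in the $i$th chart, let
\[ J_{i,z}=\{u\in[0,1]:\ z_u\in R_i\}. \]
If $r$ is small, this is a union of a bounded number of intervals. Indeed, by Definition 3.1, membership in $R_i$ is decided on the strip $0<x<r$ by comparing $y$ with finitely many real Puiseux series $\beta(x)$. The arc $(4.3)$ lies on a graph $y=k_i(x)+cx^{\sqrt2}$ with $c\neq0$, so it meets $y=\beta(x)$ only where $(\beta(x)-k_i(x))x^{-\sqrt2}=c$. The left side does not depend on $z$. It is either identically zero or, as one sees from the leading term of its derivative, strictly monotone on $(0,r)$ for small $r$. So within the strip the arc meets each graph $y=\beta(x)$ at most once.

\medskip
\noindent{\bf Step 3. Averaging.}
Let $G$ consist of the functions $g_1,g_2,g_3$ from all $L$ charts. Given $B$, take $D$ of radius less than $r$, and so small that in each chart, $z_u\in D$ with $0\le u\le1$ implies $z\in B$. This is possible because $x$ and $|t|$ increase along the arcs. The part of $\mu$ under consideration is the sum of the parts over the $R_i$.

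Fix $i$, and let $F$ be a bounded continuous function on $\R^3$. In the integral over $R_i$, substitute $z_u$ for $z$, use (ii), and average over $u\in[0,1]$. This gives
\[ \int_{R_i}F(\Phi(z))\,\alpha(z)w(z)\,dz=\int_{\Omega_i\cap B}\bigg(\int_{J_{i,z}}F(\Phi(z_u))\,\psi_z(u)\,du\bigg)w(z)\,dz, \tag{4.4}\]
where $\psi_z(u)=e^{(1+\sqrt2)u}\alpha(z_u)\omega_z(u)$ is bounded in $C^1[0,1]$ uniformly in $z$. The inner integral defines a measure $\sigma_{i,z}$ with $\|\sigma_{i,z}\|\le C$.

Write $\lambda\cdot\Phi=\sum_{j=1}^3\lambda_j'g_j$. The linear map $\lambda\mapsto\lambda'$ is invertible, and
\[ \lambda\cdot\Phi(z_u)=\xi\cdot\Gamma_z(u),\qquad\text{where }\xi_j=\lambda_j'g_j(z). \]
Thus $|\xi|\ge|\lambda'|g_*(z)\ge c|\lambda|g_*(z)$ with $c>0$. By (i), Lemma 2.2 applies on each of the boundedly many intervals of $J_{i,z}$, and it gives $(4.2)$ for $\sigma_{i,z}$. Finally, let $\sigma_z$ be the sum of the $\sigma_{i,z}$ over those $i$ for which $z\in\Omega_i$.
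\end{proof}

\section{The proof of Theorem 1.1}

{\bf Part 1.} Each $g\in G$ is either a nonzero multiple of $f$ or has $\nabla g(0)\ne0$. Choose the disk $B$, with $\overline B\subset D_0$, so small that $(1.3)$ holds for $B$, that $w\in L^{p_0}(B)$, and that every $g\in G$ of the second kind has nonvanishing gradient on $\overline B$. Take $D$ as in Theorem 4.1. Then
\[ |\hat\mu(\lambda)|\le C\sum_{g\in G}\int_B\big(1+|\lambda||g(z)|\big)^{-1/3}w(z)\,dz. \tag{5.1}\]
Since $\mu$ is finite, we may assume $|\lambda|\ge2$.

Suppose first that $\nabla g(0)\neq0$. Compatibility says that the exponent $p_0'$ conjugate to $p_0$ satisfies $\theta p_0'<1$. As $\nabla g\ne0$ on $\overline B$, it follows that $|g|^{-\theta}\in L^{p_0'}(B)$, and H\"older's inequality gives
\[ \int_B|g|^{-\theta}w\,dz<\infty. \tag{5.2}\]
Since $(1+|\lambda||g|)^{-1/3}\le(|\lambda||g|)^{-\theta}$, the corresponding term of $(5.1)$ is $O(|\lambda|^{-\theta})$. This is within each of the bounds $(1.4a)$--$(1.4c)$.

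It remains to treat $g=f$. Summing $(1.3)$ over dyadic ranges of $|f|$ shows that
\[ \int_B|f|^{-s}w\,dz<\infty\qquad(0\le s<\eta). \tag{5.3}\]
If $\eta>\frac13$, we take $s=\frac13$ and obtain $(1.4c)$. If $\eta\le\frac13$, we split $B$ according to the dyadic size of $|\lambda||f|$ and get
\begin{align*}
\int_B(1+|\lambda||f|)^{-1/3}w\,dz&\le C\sum_{j\ge0}2^{-j/3}m_B(2^j/|\lambda|)\\
&\le C|\lambda|^{-\eta}(\ln|\lambda|)^l\sum_{1\le2^j\le|\lambda|}2^{j(\eta-1/3)}+C|\lambda|^{-1/3}.
\end{align*}
Here the terms with $2^j>|\lambda|$ were estimated using the boundedness of $m_B$. The last sum is $O(1)$ if $\eta<\frac13$ and $O(\ln|\lambda|)$ if $\eta=\frac13$. This proves $(1.4a)$ and $(1.4b)$.

\medskip
\noindent{\bf Part 2.} We need the well-known fact that Fourier decay implies sublevel set bounds; compare [CaCW].

\begin{lemma}
Let $\mu$ be a finite positive measure on $\R^3$ with $|\hat\mu(\lambda)|\le C|\lambda|^{-s}$, where $0<s<1$. Then $\mu\{X:|v\cdot X-b|\le\tau\}\le C'\tau^s$ for all unit vectors $v$, all $b\in\R$ and all $\tau>0$.
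\end{lemma}

\begin{proof}
The measure in question is at most $e^{1/2}$ times
\[ \int e^{-(v\cdot X-b)^2/(2\tau^2)}\,d\mu(X)=\frac1{\sqrt{2\pi}}\int_\R\hat\mu(\xi v/\tau)\,e^{ib\xi/\tau}e^{-\xi^2/2}\,d\xi\le C\tau^s\int_\R|\xi|^{-s}e^{-\xi^2/2}\,d\xi, \]
and the last integral is finite.
\end{proof}

Let $\alpha\ge0$ and $\alpha(0)>0$, so that $\alpha$ has a positive lower bound on a small disk $D'$. Suppose that $|\hat\mu(\lambda)|\le C(1+|\lambda|)^{-s}$ with $0<s<1$. Lemma 5.1, with $v=(0,0,1)$ and $b=0$, gives $m_{D'}(\tau)\le C\tau^s$. Comparison with $(1.3)$ shows that
\[ s\le\eta,\qquad\text{and}\qquad s<\eta\ \text{ if }l=1. \tag{5.4}\]
An improvement of the exponent in $(1.4a)$ would give such a bound for some $s\in(\eta,1)$, and removing the logarithm when $l=1$ would give it for $s=\eta$. Both contradict $(5.4)$. \qed

\section{The proof of Theorem 1.2}

{\bf Part 1.} Keep $B$ and $D$ as in Section 5. The conditions on $(\frac1p,s)$ say that $0<s<\theta$ and $\frac{3s}2<\frac1p<1-\frac{3s}2$. Hence there is a $p_1\in(1,\infty)$ with
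\[ \frac1p=\frac{3s}2+\frac{1-3s}{p_1}. \]
By $(4.2)$, convolution with $\sigma_z$ has norm at most $C$ on $L^{p_1}$. Since $g_*$ is bounded on $B$, it also has norm at most $Cg_*(z)^{-1/3}$ from $L^2$ to $L^2_{1/3}$. Complex interpolation with parameter $3s$ takes the pair $(L^{p_1},L^2)$ to $L^p$ and the pair $(L^{p_1},L^2_{1/3})$ to $L^p_s$ ([BL], Theorem 6.4.5). So the norm from $L^p$ to $L^p_s$ is at most $Cg_*(z)^{-s}$. Minkowski's inequality applied to $(4.1)$ now gives
\[ \|T\|_{L^p\to L^p_s}\le C\sum_{g\in G}\int_B|g|^{-s}w\,dz, \]
which is finite by $(5.2)$ and $(5.3)$.

\medskip
\noindent{\bf Part 2.} Suppose that $T$ is bounded from $L^p$ to $L^p_s$ with $s>\eta$. Then $(1+|\lambda|^2)^{s/2}\hat\mu(\lambda)$ is an $L^p$ Fourier multiplier, hence a bounded function. Thus $|\hat\mu(\lambda)|\le C(1+|\lambda|)^{-s}$, and this remains true when $s$ is decreased. If $\eta<1$, we may assume $\eta<s<1$, which contradicts $(5.4)$.

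If $\eta\ge1$, we may assume $1<s<\frac32$. Take $\varphi\in C_c^\infty(\R^3)$ with integral $1$ and put $\varphi_\tau=\tau^{-3}\varphi(\cdot/\tau)$. The function $\mu*\varphi_\tau$ has integral $\|\mu\|>0$, and for small $\tau$ its support has volume $O(\tau)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[ \|\mu\|^2\le C\tau\|\mu*\varphi_\tau\|_2^2\le C\tau\int_{\R^3}|\lambda|^{-2s}|\hat\varphi(\tau\lambda)|^2\,d\lambda=C'\tau^{2s-2}. \]
Letting $\tau\to0$ gives a contradiction. \qed

\section{References}

{\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BL] J. Bergh, J. L\"ofstr\"om, {\it Interpolation spaces. An introduction}, Springer, Berlin, 1976.

[BrK] E. Brieskorn, H. Kn\"orrer, {\it Plane algebraic curves}, Birkh\"auser, Basel, 1986.

[CaCW] A. Carbery, M. Christ, J. Wright, {\it Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. {\bf 12} (1999), 981--1015.

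[DrSp] L. van den Dries, P. Speissegger, {\it O-minimal preparation theorems}, in Model theory and applications, Quaderni di Matematica {\bf 11}, Aracne, Rome, 2002, 87--116.

[G1] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, preprint (2026), arXiv:2606.30446.

[G2] M. Greenblatt, {\it Convolution kernels of 2D Fourier multipliers based on real analytic functions}, J. Geom. Anal. {\bf 28} (2018), 787--816.

[G3] M. Greenblatt, {\it Fourier transforms of irregular mixed homogeneous hypersurface measures}, Math. Nachr. {\bf 291} (2018), 1075--1087.

[G4] M. Greenblatt, {\it Fourier transforms of indicator functions, lattice point discrepancy, and the stability of integrals}, Math. Ann. {\bf 380} (2021).

[G5] M. Greenblatt, {\it Hyperplane integrability conditions and smoothing for Radon transforms}, arXiv:1910.09107.

[IM] I. Ikromov, D. M\"uller, {\it Uniform estimates for the Fourier transform of surface-carried measures in $\R^3$ and an application to Fourier restriction}, J. Fourier Anal. Appl. {\bf 17} (2011), 1292--1332.

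[K] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

[LR] J.-M. Lion, J.-P. Rolin, {\it Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier {\bf 47} (1997), 859--884.

[PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 105--152.

[PrY] M. Pramanik, C. W. Yang, {\it Decay estimates for weighted oscillatory integrals in $\R^2$}, Indiana Univ. Math. J. {\bf 53} (2004), 613--645.

[S] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

[SW] E. M. Stein, S. Wainger, {\it Problems in harmonic analysis related to curvature}, Bull. Amer. Math. Soc. {\bf 84} (1978), 1239--1295.

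[V] A. N. Varchenko, {\it Newton polyhedra and estimates of oscillatory integrals}, Funct. Anal. Appl. {\bf 10} (1976), 175--196.

[Z] O. Zariski, {\it The compactness of the Riemann manifold of an abstract field of algebraic functions}, Bull. Amer. Math. Soc. {\bf 50} (1944), 683--691.

}

\end{document}
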